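\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf E}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Optimal delay in monitoring time series]{The optimal delay in sequential monitoring of time series for distributional changepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, how quickly a change in the marginal distribution of an absolutely regular time series can be detected. The minimax delay over a horizon $N$ is the sum of two explicit terms. One is the cost of resolving a change of size $\Delta$. The other depends only on the mixing rate and remains however large the change is. It has order $N^{1/(1+a)}$ for the rate $k^{-a}$, order $(\log N)^{1/\gamma}$ for the rate $\exp(-k^\gamma)$ with $\gamma<1$, and order $\log N\log\log N$ for geometric mixing. The logarithmic delay of the independent case is therefore unattainable in all three classes. The bound is attained by a scheme that counts the signs of degenerate two-sample \textit{U}-statistics. Its level holds in finite samples for every measurable kernel, and its power requires no condition on eigenvalues, smoothness or lagged joint laws. For open-ended monitoring under polynomial mixing, a series test characterises the attainable delays.
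\end{abstract}

\maketitle

\section{Introduction}

\noindent A time series $X_1,X_2,\ldots$ is observed one term at a time. Its first $m$ terms have a common distribution $F$. From then on we test
\[
H_0:\ \text{the series is stationary}
\]
against the alternative that its marginal distribution becomes $G\neq F$ after an unknown time $\nu=m+k_*$. A monitoring rule must keep the probability of a false alarm below a given level. Subject to this, it should stop as soon after $\nu$ as possible.

This formulation goes back to Chu, Stinchcombe and White (1996). Boniece, Horv\'ath and Trapani (2025) develop it for degenerate \textit{U}-statistics of independent observations, assuming only that the kernel has a second moment. When $k_*$ is proportional to $m$, their delays have order $m^{1/2}$. They leave serial dependence open, and point to the joint laws of the pairs $(X_i,X_j)$ as an obstacle. Boniece, Horv\'ath and Trapani (2026) treat $L^p$-$m$-approximable series and trace class kernels with a H\"older property. Their delay bounds are polynomial in $m$, with an exponent that decreases as more moments are assumed. For changes in the mean, Kutta and D\"ornemann (2025) also obtain short polynomial delays. Bastian and Kutta (2025) reach logarithmic delays for dependent data whose partial sums are subgaussian and admit a Gaussian approximation, and they relax the tail condition by a time change. Chen et al.\ (2023) give guarantees for a kernel CUSUM rule under mixing.

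For independent data the logarithmic order is optimal (Lai, 1998; Yu et al., 2023). See Kalinke and Gavioli-Akilagun (2025) for kernel methods, Tang et al.\ (2026) for heavy tails, and Bhattacharyya and Ramdas (2026) for the sharp constant. The independent case has also served as the benchmark for time series. We know of no lower bound on the delay in terms of the mixing rate, and it has been unclear whether the longer delays found under dependence are due to the methods or to the problem.

\smallskip
\textit{Main contributions of this paper}
\smallskip

\noindent First, we find the minimax delay over all series whose $\beta$-mixing coefficients are bounded by a given sequence $b(k)$. For a horizon $N$ and changes of size at least $\Delta$, its order is
\begin{equation}\label{e:intro}
n(\Delta)\log\Big(e+\frac{N}{n(\Delta)}\Big)+D(N),
\end{equation}
with explicit functions $n$ and $D$. For bounded kernels, the standard mixing rates give the following orders.
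\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline\hline
Mixing rate $b(k)$ & $n(\Delta)$ & $D(N)$\\
\hline
independence, or $\exp(-ck^\gamma)$, $\gamma>1$ & $\Delta^{-2}$ & $\log N$\\
$\exp(-ck)$ & $\Delta^{-2}$ & $\log N\log\log N$\\
$\exp(-ck^\gamma)$, $\gamma<1$ & $\Delta^{-2}$ & $(\log N)^{1/\gamma}$\\
$k^{-a}$, $a>1$ & $\Delta^{-2}$ & $N^{1/(1+a)}$\\
$k^{-1}$ & $\Delta^{-2}\log(1/\Delta)$ & $N^{1/2}$\\
$k^{-a}$, $a<1$ & $\Delta^{-1-1/a}$ & $N^{1/(1+a)}$\\
\hline\hline
\end{tabular}
\end{center}
Thus, under summable mixing, the price of dependence is added to the delay for independent data and does not multiply it.

Second, we give a scheme that attains \eqref{e:intro} without knowing $\Delta$, $\nu$, $F$ or $G$. It estimates neither eigenvalues nor a long-run variance. For a change of fixed size it is optimal for every square integrable kernel, so heavy tails do not affect the order of the delay. Third, we treat open-ended monitoring. Under the rate $k^{-a}$, a delay of order $d(\nu)$ is attainable if and only if $\sum_\nu d(\nu)^{-1-a}<\infty$.

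The scheme is described in Section \ref{s:scheme}. Section \ref{s:main} contains the upper and lower bounds, Section \ref{s:comp} covers open-ended monitoring and kernels, and Section \ref{s:disc} concludes. The proofs are in the Appendix.

\smallskip
\noindent NOTATION. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if also $y\lesssim x$. The total variation norm of a signed measure is $\|\mu\|$. The total variation distance between probability measures is half the norm of their difference.

\section{Assumptions and monitoring scheme\label{s:scheme}}

\noindent The observations take values in a Polish space. Let $\beta_X(k)$ be the supremum over $t$ of the total variation distance between the joint law of $(X_i)_{i\le t}$ and $(X_i)_{i\ge t+k}$ and the product of their laws. Fix a nonincreasing sequence $b(k)\to0$ with $b(0)=1$.

\begin{assumption}\label{a:mix}
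It holds that $\beta_X(k)\le b(k)$ for all $k\geq1$.
\end{assumption}

\noindent The null hypothesis $H_0$ consists of all strictly stationary sequences satisfying Assumption \ref{a:mix}. The alternative $H_A$ consists of the sequences satisfying Assumption \ref{a:mix} for which, for some $\nu\ge m$, the vector $(X_1,\ldots,X_\nu)$ is distributed as the start of a null sequence with marginal $F$, and $X_i\sim G$ for all $i>\nu$.

Let $h$ be a symmetric measurable kernel and let $2\le p\le\infty$. The next condition is used only under $H_A$. It involves product measures only.

\begin{assumption}\label{a:h}
The largest of the $L^p$ norms of $h$ under $F\otimes F$, $F\otimes G$ and $G\otimes G$, denoted by $M$, is finite.
\end{assumption}

\noindent Put
\[
v(x)=\int h(x,y)\,d(F-G)(y),\qquad \fD=\int v\,d(F-G),\qquad
\sigma=\max_{H\in\{F,G\}}\Big\|v-\int v\,dH\Big\|_{L^p(H)}.
\]
The \textit{size} of the change is
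\[
\Delta_h(F,G)=\min\big\{(|\fD|/M)^{1/2},\ |\fD|/\sigma\big\},
\]
taken to be zero if $\fD=0$. For the usual kernels this is, within a factor of two, the normalised maximum mean discrepancy or root energy distance; see Section \ref{s:kernels}.

The mixing rate enters through two functions. For $\ell>0$ let $q(\ell)=\min\{k\ge1:b(k)\le e^{-\ell}\}$, and let $Q(L)=\sum_{1\le\ell\le L}q(\ell)/\ell^2$, the sum being over integers. Define
\begin{equation}\label{e:D}
r(N)=\min\{k\ge1:Nb(k)\le k\},\qquad L(N)=\log\frac N{r(N)},\qquad
D(N)=r(N)+L(N)Q(L(N)).
\end{equation}
Next, for $0<\delta\le1$, let $\kappa=\min\{k\ge1:b(k)\le\delta^{p/(p-1)}\}$ and $s=p/(p-2)$, and define
\begin{equation}\label{e:V}
V_p(\delta)=1+\Big(\sum_{1\le k<\kappa}k^{s-1}b(k)\Big)^{1/s},\qquad n_p(\delta)=\frac{V_p(\delta)}{\delta^2}.
\end{equation}
For $p=2$ this is read as $V_2(\delta)=\kappa$. For $p=\infty$ it is $V_\infty(\delta)=1+\sum_{k\ge1:\,b(k)>\delta}b(k)$. Finally, set
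\[
\Psi_p(N,\delta)=n_p(\delta)\log\big(e+N/n_p(\delta)\big)+D(N).
\]

\smallskip
We now describe the scheme. For a set $A$ of indices, let $\widehat F_A$ be the empirical distribution of $\{X_i:i\in A\}$. Given four disjoint blocks of indices, consider
\begin{equation}\label{e:T}
T(A,A',B,B')=\iint h(x,y)\,d(\widehat F_A-\widehat F_B)(x)\,d(\widehat F_{A'}-\widehat F_{B'})(y).
\end{equation}
This is an incomplete two-sample \textit{U}-statistic, degenerate under $H_0$. It has the form of the cross statistic of Shekhar, Kim and Ramdas (2022). If the blocks are independent and identically distributed, its law is symmetric about zero. If $A,A'$ precede the change and $B,B'$ follow it, then it estimates $\fD$. We use only its sign.

Fix a horizon $N$ and a level $\alpha\in(0,1)$, and put $N'=\lceil C_0N/\alpha\rceil$. Here and below $C_0,C_1,C_2$ are absolute constants, specified in the proof of Theorem \ref{t:null}. A \textit{window} is a power of two $w$ with $C_2D(N')\le w\le N/2$. For each window let
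\[
K=\lceil C_1\log(N'/w)\rceil,\qquad n=\lfloor w/(4K)\rfloor,\qquad I_j=\{(j-1)n+1,\ldots,jn\}.
\]
The window is inspected at the multiples $t$ of $w$ that satisfy $t>m$ and $2w\le t\le N$. At such a time we compute, for $1\le i\le K$, the statistic $T_i=T(A_i,A_i',B_i,B_i')$ with
\[
A_i=I_{4(K-i)+1},\quad A_i'=I_{4(K-i)+3},\quad B_i=t-4Kn+I_{4i-2},\quad B_i'=t-4Kn+I_{4i}.
\]
The stopping time $\tau_N$ is the first time at which, for some window inspected at that time,
\begin{equation}\label{e:rule}
\max\big\{\#\{i:T_i>0\},\ \#\{i:T_i<0\}\big\}\ge 3K/4 .
\end{equation}
If this never happens, $\tau_N=\infty$.

The comparison of the earliest with the latest data on many scales follows Bastian and Kutta (2025). The vote is in the spirit of median-of-means methods; see Lerasle et al.\ (2019) for kernels and Lovas and Tukora (2026) for mixing data.

\section{Main results\label{s:main}}

\subsection{Monitoring under $H_0$}

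\begin{theorem}\label{t:null}
For every measurable kernel and all $m$, $N$ and $\alpha$, it holds under $H_0$ that $P(\tau_N\le N)\le\alpha$.
\end{theorem}

\noindent No moment of the kernel is needed. Since $\tau_N$ is a stopping time, we also have $P(\tau_N\le\nu)\le\alpha$ under $H_A$.

\subsection{Monitoring under the alternative}

\begin{theorem}\label{t:upper}
Let $\varepsilon\in(0,1)$, $\Delta\in(0,1]$ and $d=4C_2\Psi_p(N',\varepsilon\Delta/144)$. Suppose that $H_A$ and Assumption \ref{a:h} hold, that $\Delta_h(F,G)\ge\Delta$, and that $\max\{m,d\}\le\nu\le N-d$. Then
\[
P(\tau_N\le\nu+d)\ge1-\varepsilon .
\]
\end{theorem}

\noindent For independent data and $p=2$, which is the setting of Boniece, Horv\'ath and Trapani (2025), the delay has order at most $\Delta^{-2}\log(e+N\Delta^2)+\log N$. The same order holds under geometric mixing for any $p>2$, once $\log N\log\log N$ is added.

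\subsection{Lower bounds and the minimax delay}

A \textit{rule} is any stopping time $\tau$, possibly randomised. It has \textit{level} $\alpha$ if $P(\tau\le N)\le\alpha$ throughout $H_0$. It has \textit{delay} $d$, a positive integer, if $P(\tau\le\nu+d)\ge1-\varepsilon$ under every alternative with $\Delta_h(F,G)\ge\Delta$ and $m\le\nu\le N-d$.

\begin{assumption}\label{a:low}
(i) Some pair of distributions $(F_0,F_1)$ satisfies Assumption \ref{a:h} and has $\fD\ne0$. We write $c_h=|\fD|/(4M)$ for this pair. (ii) The ratio $q(2\ell)/q(\ell)$ has a limit in $[1,\infty]$ as $\ell\to\infty$.
\end{assumption}

\noindent Part (i) says that the kernel can see some change. Part (ii) holds for every rate in the table.

\begin{theorem}\label{t:lower}
Let Assumption \ref{a:low} hold, and let $\alpha,\varepsilon\le1/4$, $m\le N/2$ and $0<\Delta\le c_h/32$. There are $c>0$ and $N_0$, depending only on $b$, such that for $N\ge N_0$ every rule with level $\alpha$ and delay $d$ satisfies
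\[
d\ge c\min\{N,\ \Psi_\infty(N,32\Delta/c_h)\}.
\]
\end{theorem}

\noindent The bound applies to all rules, whether or not they use the kernel. Let $d^*(N,\Delta)$ be the least delay of a rule of level $\alpha$ when $m=\lfloor N/2\rfloor$.

\begin{corollary}\label{c:minimax}
Let Assumption \ref{a:low} hold and fix $\alpha,\varepsilon\in(0,1/4]$. As $N\to\infty$,
\[
d^*(N,\Delta)\asymp\min\{N,\Psi_p(N,\Delta)\}
\]
uniformly in $0<\Delta\le c_h/32$ in each of the following cases:

(i) $p=\infty$ and $V_\infty(\delta/2)\lesssim V_\infty(\delta)$;

(ii) $V_p$ is bounded, as it is when $p>2$ and $\sum_kk^{2/(p-2)}b(k)<\infty$.

\noindent Moreover, for each fixed $\Delta\le c_h/32$ and every $p\ge2$, we have $d^*(N,\Delta)\asymp D(N)$. This has order $\log N$ if and only if $\sum_\ell q(\ell)/\ell^2<\infty$.
\end{corollary}

\noindent Case (i) gives the table. The last condition holds for $b(k)=\exp(-k(\log k)^{1+\gamma})$ with $\gamma>0$, the rate under which Bryc and Dembo (1996) prove a large deviation principle. It fails for geometric mixing. Indeed, the proof exhibits one geometrically mixing sequence for which every rule needs a delay of order $\log N\log\log N$, even if the laws before and after the change are known.

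The two terms of $D(N)$ have different sources. The term $r(N)$ is the length of the longest single excursion that a stationary series may make before time $N$. The second term accounts for excursions built from dependence on many shorter scales, each of which respects the mixing bound.

\section{Complements and extensions\label{s:comp}}

\subsection{Open-ended monitoring}

An open-ended rule has level $\alpha$ if $P(\tau<\infty)\le\alpha$ throughout $H_0$.

\begin{theorem}\label{t:open}
Fix $\alpha,\varepsilon\in(0,1/4]$.

(i) There are an open-ended rule of level $\alpha$ and a constant $C$ with the following property. Let $\Delta\in(0,1]$, let $\nu$ be large, and suppose that $d=C\Psi_p(\lceil\nu\log^2\nu\rceil,\varepsilon\Delta/144)\le\nu$. Then $P(\tau\le\nu+d)\ge1-\varepsilon$ under every alternative with a change of size at least $\Delta$ at $\nu$.

(ii) Let $b(k)=k^{-a}$ with $a>0$, let Assumption \ref{a:low}(i) hold, and fix $\Delta\le c_h/32$. Let $d(\nu)=o(\nu)$ be a nondecreasing sequence of positive integers. There are an open-ended rule of level $\alpha$ and a constant $C$ such that $P(\tau\le\nu+Cd(\nu))\ge1-\varepsilon$, for all large $\nu$ and all changes of size at least $\Delta$ at $\nu$, if and only if
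\[
\sum_\nu d(\nu)^{-1-a}<\infty .
\]
\end{theorem}

\noindent For the rates $\exp(-ck^\gamma)$ and a fixed change, an unlimited horizon thus costs nothing in order. For polynomial rates it has a cost: $\nu^{1/(1+a)}$ is not attainable, while $(\nu\log^2\nu)^{1/(1+a)}$ is.

\subsection{Examples of kernel functions\label{s:kernels}}

Suppose that $\iint h\,d\mu\,d\mu$ has a constant sign on signed measures $\mu$ of total mass zero for which the integral converges absolutely. This covers positive semidefinite kernels and semimetrics of negative type, and hence the Gaussian kernel and the energy distance. Let $H\in\{F,G\}$, let $f$ have norm at most one in $L^{p/(p-1)}(H)$, and put $d\mu=(f-\int f\,dH)\,dH$. The Cauchy--Schwarz and H\"older inequalities give
\[
\Big|\int v\,d\mu\Big|^2\le|\fD|\,\Big|\iint h\,d\mu\,d\mu\Big|\le4M|\fD| .
\]
By duality $\sigma^2\le4M|\fD|$, and so $|\fD|/(4M)\le\Delta_h^2(F,G)\le|\fD|/M$. For a characteristic kernel, every change of distribution therefore has positive size.

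\section{Discussion and conclusions\label{s:disc}}

\noindent For a change of fixed size, the order of the best delay is set by the mixing rate alone. Counting the signs of degenerate \textit{U}-statistics attains it under a second moment condition on the kernel.

The results have limits. The constants in the scheme are very large, so it establishes rates and is not calibrated for practical use. Its level is conservative, and it needs the bound $b$ as an input. For unbounded kernels with $V_p$ unbounded, we have not shown that the dependence on $\Delta$ is sharp. Finally, absolute regularity neither implies nor follows from the approximability conditions in the papers discussed above. The corresponding minimax problem under those conditions is not settled here.

\appendix

\section{Preliminary lemmas}

\noindent We use two standard facts. Let $U_1,\ldots,U_j$ be functions of successive stretches of a sequence, and suppose that neighbouring stretches are at a distance where the mixing coefficient is at most $\beta$. First, by the triangle inequality, their joint law is within total variation distance $(j-1)\beta$ of the product of their laws. Second, by the lemma of Berbee (1979), on an enlarged probability space there are independent $U_i^*$, with $U_i^*$ distributed as $U_i$, such that $P(U_i^*\ne U_i)\le\beta$ for each $i$.

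\subsection{A lemma under $H_0$}

The following bound will be applied to the votes. Its proof combines the Cantor set recursion of Merlev\`ede, Peligrad and Rio (2009) with the averaging device of Hoeffding (1963).

\begin{lemma}\label{l:count}
Let $Y_1,\ldots,Y_K$ be centred, with $|Y_i|\le1$ and $\beta_Y\le3b$. Let $J,r\ge1$ be integers, let $L\ge4$, and suppose that $K\ge J(r+2LQ(L))$. Then
\[
P\Big(\sum_{i=1}^KY_i\ge K/8\Big)\le32\big(3Jb(r)+e^{-JL/81920}\big).
\]
\end{lemma}

\begin{proof}
Put $Y_i=0$ outside $1\le i\le K$, and let $\lambda=1/320$. Define $S_0=\{0\}$ and $S_j=S_{j-1}\cup(S_{j-1}+\max S_{j-1}+q(2^j))$. Let
\[
\Lambda_j=\sup_t\E\exp\Big(\lambda\sum_{i\in S_j+t}Y_i\Big)\ge1.
\]
The exponentials belonging to the two halves of $S_j+t$ each have oscillation at most $2\sinh(\lambda2^{j-1})\le\lambda2^je^{\lambda2^{j-1}}$. Their covariance is at most $3b(q(2^j))$ times the product of the oscillations. Hence $\Lambda_j\le\Lambda_{j-1}^2+3\lambda^24^je^{-2^{j-1}}$. Since $\log\Lambda_0\le\lambda^2/2$, we obtain
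\[
2^{-j}\log\Lambda_j\le\lambda^2\Big(\frac12+3\sum_{i\ge1}2^ie^{-2^{i-1}}\Big)\le5\lambda^2 .
\]
Choose $j$ with $2^{j+1}\le L<2^{j+2}$. As $2^{-i}q(2^i)\le4\sum_{2^i\le\ell<2^{i+1}}q(\ell)/\ell^2$, we have
\[
\max S_j=2^j\sum_{i=1}^j2^{-i}q(2^i)\le2LQ(L).
\]
Let $S$ consist of $J$ successive translates of $S_j$, starting at $0$, with distance $r$ between neighbours. Then $W=\max S\le K$. Let $\bar Y_t$ be the average of the $Y_i$ over $S+t$. Comparing the $J$ translates with independent ones and applying Chernoff's bound gives
\[
P(\bar Y_t>1/32)\le3Jb(r)+\exp\big(-J2^j(\lambda/32-5\lambda^2)\big)\le3Jb(r)+e^{-JL/81920}.
\]
Now $\sum_iY_i=\sum_{t=1-W}^K\bar Y_t$, and the last sum has at most $2K$ terms. Thus $\sum_iY_i\ge K/8$ implies $\sum_t(\bar Y_t-1/32)_+\ge K/16$. Since $\bar Y_t\le1$, Markov's inequality completes the proof.
\end{proof}

\subsection{Lemmas under $H_A$}

The first lemma is a truncated form of the variance inequality of Viennet (1997).

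\begin{lemma}\label{l:viennet}
Let $Y_1,\ldots,Y_n$ have common marginal $H$ and $\beta_Y\le b$, and let $0<\delta\le1$. There are $Y_i^*\sim H$ with $P(Y_i^*\ne Y_i)\le\delta^{p/(p-1)}$, and a function $\omega\ge0$ with $\|\omega\|_{L^s(H)}\le16V_p(\delta)$, such that
\[
\var\Big(\frac1n\sum_{i=1}^nf(Y_i^*)\Big)\le\frac1n\int f^2\omega\,dH\qquad\text{for all }f\in L^p(H).
\]
\end{lemma}

\begin{proof}
Cut the indices into groups of length $\kappa$, the last possibly shorter. Apply Berbee's lemma to the odd groups and, separately, to the even groups. This defines the $Y_i^*$, and $\var\sum_if(Y_i^*)$ is at most twice the sum of the variances within groups.

Let $P_{ij}$ be the law of $(Y_i,Y_j)$, and let $\rho_{ij}$ be the $H$-density of the first marginal of $|P_{ij}-H\otimes H|$. Then $0\le\rho_{ij}\le2$ and $\int\rho_{ij}\,dH\le2b(|i-j|)$. From $2|f(x)f(y)|\le f^2(x)+f^2(y)$ we get
\[
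|\operatorname{cov}(f(Y_i),f(Y_j))|\le\tfrac12\int f^2(\rho_{ij}+\rho_{ji})\,dH.
\]
The variance bound therefore holds with $\omega=2+2n^{-1}\sum\rho_{ij}$, the sum being over ordered pairs $i\ne j$ in the same group. If $p=2$, then $\omega\le8\kappa$. If $p>2$, we use the inequality $(\sum_ku_k)^s\le s\sum_kk^{s-1}u_k$ for $u_k\in[0,1]$, which follows by telescoping. Apply it for each $i$ to $u_k=\rho_{i,i+k}/2$ and to $u_k=\rho_{i,i-k}/2$. As $s^{1/s}<2$, this gives $\|\omega\|_s\le2+16(V_p(\delta)-1)$.
\end{proof}

\begin{lemma}\label{l:vote}
Let $H_A$ and Assumption \ref{a:h} hold with $\Delta_h(F,G)\ge\Delta$, where $\Delta\le1$. Let $\delta\le\Delta/144$ and $n\ge n_p(\delta)$. Let $A,A'$ before the change and $B,B'$ after it be intervals of $n$ indices, at mutual distances at least $n$. Then $T=T(A,A',B,B')$ satisfies $P(T\fD\le0)\le28\delta/\Delta$.
\end{lemma}

\begin{proof}
By \eqref{e:V}, $V_p(\delta)\ge1+(\kappa-1)\delta/2$. Hence $n\ge\kappa$ and $b(n)\le\delta$. At a cost of $3\delta$ in probability, we may take the four blocks to be independent. Apply Lemma \ref{l:viennet} to each of them independently. Let $\xi_A=\widehat F_A-F$ and $\xi_B=\widehat F_B-G$, and define $\xi_{A'},\xi_{B'}$ likewise. Then
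\[
T-\fD=\int v\,d(\xi_A-\xi_B+\xi_{A'}-\xi_{B'})+\iint h\,d(\xi_A-\xi_B)\,d(\xi_{A'}-\xi_{B'}).
\]
Split each $\xi$ as $\xi^*+\xi^\circ$, where $\xi^*$ is the centred empirical measure of the $Y_i^*$. The remainder $\xi^\circ$ is the average of the differences between the point masses at $Y_i$ and $Y_i^*$. By Lemma \ref{l:viennet} and H\"older's inequality,
\begin{equation}\label{e:lin}
\E\Big|\int f\,d\xi^*\Big|\le4\delta\|f\|_p,\qquad \E\Big|\int f\,d\xi^\circ\Big|\le\E\int|f|\,d|\xi^\circ|\le2\delta\|f\|_p .
\end{equation}
As $\xi$ has mass zero, each of the four linear terms has absolute mean at most $6\delta\sigma$.

Now let $\xi_1,\xi_2$ come from different blocks, with marginals $H_1,H_2$. Applying Lemma \ref{l:viennet} conditionally, once for each block, gives
\[
\E\Big(\iint h\,d\xi_1^*\,d\xi_2^*\Big)^2\le\frac1{n^2}\iint h^2(x,y)\omega_1(x)\omega_2(y)\,dH_1(x)\,dH_2(y)\le(16\delta^2M)^2 .
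\]
The function $g(x)=\|h(x,\cdot)\|_{L^p(H_2)}$ has norm at most $M$ in $L^p(H_1)$. By independence and \eqref{e:lin},
\[
\E\Big|\iint h\,d\xi_1^\circ\,d\xi_2^*\Big|\le4\delta\,\E\int g\,d|\xi_1^\circ|\le8\delta^2M,\qquad
\E\Big|\iint h\,d\xi_1^\circ\,d\xi_2^\circ\Big|\le4\delta^2M .
\]
Each of the four bilinear terms thus has absolute mean at most $36\delta^2M$, and $\E|T-\fD|\le24\delta\sigma+144\delta^2M$. Markov's inequality gives $P(T\fD\le0)\le24\delta/\Delta+144\delta^2/\Delta^2+3\delta\le28\delta/\Delta$.
\end{proof}

\subsection{Lemmas for the lower bounds}

We need two families of stationary binary sequences. For the first, take masses $g_j\ge0$, $j\ge1$. Independently for all $u\in\mathbb Z$ and $j\ge1$, let a \textit{run} of length $j$ start at $u$ with probability $g_j/j$. Set $Z_i=1$ if some run covers $i$, that is, if $u\le i<u+j$, and $Z_i=0$ otherwise. We call this the \textit{run model}.

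\begin{lemma}\label{l:runs}
If $\sum_{j>k}g_j\le b(k)/16$ for all $k\ge0$, then $P(Z_0=1)\le1/16$ and $\beta_Z\le b$.
\end{lemma}

\begin{proof}
The probability that a run starting at or before $0$ covers $k$ is at most $\sum_{j>k}g_j$. The case $k=0$ is the first claim. Replacing all such runs by an independent copy makes $(Z_i)_{i\ge k}$ independent of $(Z_i)_{i\le0}$, and changes it with probability at most $b(k)/8$.
\end{proof}

The second family handles the critical rates, which include geometric mixing. We make long strings of ones more likely through signed perturbations that vanish as soon as one block of coordinates is unobserved. The proof that the result is a probability measure resembles the induction of Dobrushin (1996) for polymer models.

\begin{lemma}\label{l:signed}
Suppose that $q(2\ell)/q(\ell)\to2$. Let $\eta(u)=1+\frac1{30}\int_1^{\max\{u,1\}}q(x)x^{-2}dx$, and let $\varphi$ be the inverse of $u\mapsto u\eta(u)$ on $[0,\infty)$. There are $\Theta\ge1$ and a stationary binary sequence $Z$, with $\beta_Z\le b$ and $P(Z_0=1)\le3/4$, such that for all $\nu,d\ge1$ and all $f=f(Z_1,\ldots,Z_\nu)\in[0,1]$,
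\begin{equation}\label{e:longrun}
\E\big[f\,\mathbf 1\{Z_{\nu+1}=\cdots=Z_{\nu+d}=1\}\big]\ge\tfrac14e^{-\Theta\varphi(d)}\big(\E f-\tfrac14\big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: parameters.} The hypothesis gives $q(u)=u^{1+o(1)}$, $\eta(u)=u^{o(1)}$ and $\varphi(t)=t^{1+o(1)}$. For each fixed $i\ge1$, the integral of $q(x)x^{-2}$ over $[2^{-i}u,2^{1-i}u]$ is at least $(\frac12+o(1))q(u)/u$. Hence also $q(u)=o(u\eta(u))$. For an integer $t$, put $\ell_t=\varphi(t)$ and $k_t=\lceil q(\ell_t)/10\rceil$. We can choose $t_0\geq1$ so that, for all $t>t_0$,
\[
2k_t\le t,\qquad 4k_t\le q(\ell_t/2),\qquad q(\ell_t)\ge30\eta(\ell_t)\sqrt t,\qquad t^32^{t/k_t}\le e^{\ell_t/2},
\]
and so that
\begin{equation}\label{e:sums}
\sum_{t>t_0}t^{-2}\le\frac14,\qquad\sum_{t>t_0}t\sum_{z\ge1}\big(8te^{-\sqrt t}\big)^z\le\frac12 .
\end{equation}
Put $y_t=e^{-\Theta\varphi(t)}$, where $\Theta\ge1$ is so large that $y_t\le2^{-t}$ for $t\le t_0$.

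Let $t>t_0$ and $\ell=\ell_t$. For $u\le\ell$, monotonicity of $q$ gives $u(\eta(\ell)-\eta(u))\le q(\ell)/30$. Thus $\varphi(a)\eta(\ell)\le a+q(\ell)/30$ for $0\le a\le t$. If $z\ge1$ and $a_0,\ldots,a_z$ are nonnegative integers with sum at most $t-zk_t$, it follows that
\[
\eta(\ell)\sum_{i=0}^z\varphi(a_i)\le t-\frac{zq(\ell)}{10}+\frac{(z+1)q(\ell)}{30}\le\eta(\ell)\big(\ell-z\sqrt t\big).
\]
Consequently
\begin{equation}\label{e:gain}
y_t\le e^{-z\sqrt t}\prod_{i=0}^zy_{a_i}.
\end{equation}

\textit{Step 2: signed measures.} Let $\delta_a$ be the point mass at the word of $a$ ones. We define signed measures $\mu_n$ and $P_n$ on $\{0,1\}^n$ recursively. Let $\mu_1$ be uniform, and let $\mu_t=0$ for $2\le t\le t_0$. For $t>t_0$, cut $t$ sites into $\lfloor t/k_t\rfloor\ge2$ consecutive blocks whose lengths $j_1,j_2,\ldots$ lie in $[k_t,2k_t)$. Set
\[
\mu_t=y_t\bigotimes_i(\delta_{j_i}-P_{j_i}),\qquad P_n=\sum_{t_1+\cdots+t_l=n}\mu_{t_1}\otimes\cdots\otimes\mu_{t_l}.
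\]
The last sum is over all ordered partitions of $n$, and $P_0=\delta_0=1$. By induction each $P_n$ has mass one, and for $t>t_0$ the measure $\mu_t$ vanishes when any one of its blocks is summed out. Sorting partitions by the part that straddles a given cut, we have, for $0<a<n$,
\begin{equation}\label{e:cut}
P_n=P_a\otimes P_{n-a}+\sum_{0\le u<a<u'\le n}P_u\otimes\mu_{u'-u}\otimes P_{n-u'} .
\end{equation}

\textit{Step 3: positivity.} We prove by induction on $n$ that
\begin{equation}\label{e:pos}
P_n\ge y_n\delta_n,\qquad P_n\ge\tfrac12P_a\otimes P_{n-a}\quad(0<a<n).
\end{equation}
For $n\le t_0$ the measure $P_n$ is uniform, and \eqref{e:pos} is clear. Let $n>t_0$ and fix a word $x$. Let $R$ be the maximum of $(P_a\otimes P_{n-a})(x)\geq0$ over $0<a<n$, and use \eqref{e:cut} at a maximising $a$.

Expand $\mu_t$, where $t=u'-u$. The term $y_t\delta_t$ contributes a nonnegative amount. Every other term is $\pm y_t\Pi$, where for some $z\ge1$
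\[
\Pi=\delta_{a_0}\otimes P_{j'_1}\otimes\delta_{a_1}\otimes\cdots\otimes P_{j'_z}\otimes\delta_{a_z},\qquad k_t\le j_i'<t,\quad a_i\ge0.
\]
There are at most $t^z$ such terms for each $z$. By the induction hypothesis, $\delta_{a_i}\le P_{a_i}/y_{a_i}$. After this substitution, $P_u\otimes\Pi\otimes P_{n-u'}$ becomes a product of at most $2z+3$ measures $P_j$, at least two of them of positive length. Keep the first factor of positive length and merge the others by \eqref{e:pos}, which involves only lengths below $n$. This takes at most $2z+1$ steps, each costing a factor $2$. With \eqref{e:gain} we find
\[
y_t\,(P_u\otimes\Pi\otimes P_{n-u'})(x)\le8^ze^{-z\sqrt t}R.
\]
Fewer than $t$ pairs $(u,u')$ in \eqref{e:cut} have $u'-u=t$. By \eqref{e:sums}, all these terms together have absolute value at most $R/2$. Retaining the term $y_n\delta_n$ from $(u,u')=(0,n)$, we get $P_n(x)\ge R/2+y_n\delta_n(x)$. This proves \eqref{e:pos}.

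\textit{Step 4: the stationary limit.} The $P_n$ are therefore probability measures, and
\begin{equation}\label{e:norm}
t\|\mu_t\|\le t\,2^{t/k_t}e^{-\ell_t}\le t^{-2}e^{-\ell_t/2}\qquad(t>t_0).
\end{equation}
Place $P_n$ on a long interval of $\mathbb Z$, and take its marginal on a fixed subinterval $I$. In the sum over partitions, the parts not meeting $I$ contribute total mass one. Of the remaining parts, only the first and the last can extend beyond $I$. By \eqref{e:norm}, the marginal converges as both ends of the long interval recede, and the limit is translation invariant. These limits define a stationary sequence $Z$. The parts of length above one that cover a given site have total norm at most $1/4$, so $P(Z_0=1)\le3/4$.

To bound $\beta_Z(k)$, cut between the sites $\lfloor k/2\rfloor$ and $\lfloor k/2\rfloor+1$, and sum out the sites $1,\ldots,k-1$ in \eqref{e:cut}. If $4k_t\le k$, the block of $\mu_t$ containing the site $\lfloor k/2\rfloor$ is summed out entirely, so the term vanishes. If $4k_t>k$, then $k<q(\ell_t/2)$ and hence $e^{-\ell_t/2}<b(k)$. By \eqref{e:norm} and \eqref{e:sums}, the joint law of the sites $\le0$ and the sites $\ge k$ is within $b(k)/4$ in norm of a product probability measure. It is then within $3b(k)/4$ of the product of its own marginals. Passing to the limit gives $\beta_Z(k)\le b(k)$.

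Finally, cut the long interval after $\nu$ and after $\nu+d$, leaving $n_1$ sites on the left and $n_2$ on the right. By \eqref{e:pos}, $P_n\ge\frac14y_d\,P_{n_1}\otimes\delta_d\otimes P_{n_2}$. By \eqref{e:cut} and \eqref{e:norm}, the means of $f$ under $P_{n_1}$ and under $P_n$ differ by at most $1/4$. In the limit this yields \eqref{e:longrun}.
\end{proof}

\section{Main proofs}

\begin{proof}[Proof of Theorem \ref{t:null}]
Take $J=163840$, $C_1=10J$, $C_2=256C_1$ and $C_0=64(6J+1)$. Write $r$, $L$ and $D$ for the quantities \eqref{e:D} at $N'$. Fix a window $w$ and an inspection time $t$, and put $L_w=\log(N'/w)$. Since $r\le w\le N/2$, we have $4\le L_w\le L$ and $K\le2C_1L_w$. Also $w\ge C_2LQ(L)\ge16C_1Lq(4)$. It follows that
\begin{equation}\label{e:nK}
n\ge q(4),\qquad n\ge w/(8K).
\end{equation}

The four blocks of $T_i$ are at mutual distances at least $n$. By stationarity, their joint law is within $3b(n)\le3e^{-4}$ of that of four independent and identically distributed blocks. For such blocks, exchanging $A_i$ and $B_i$ reverses the sign of $T_i$. Hence $P(T_i>0)\le5/8$.

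The statistics $T_1,\ldots,T_i$ depend only on the indices from $\min A_i$ to $\max B_i'$. The statistics $T_{i+k},\ldots,T_K$ depend on two stretches, one on each side of this interval and at distance at least $kn$ from it. These three stretches are within $2b(kn)$ of being independent, and the outer two are within $b(kn)$ of being independent. Therefore $\beta_T(k)\le3b(kn)$.

Apply Lemma \ref{l:count} to the centred indicators of $\{T_i>0\}$, with the rate $k\mapsto b(kn)$, and with $\lceil r/n\rceil$ and $L_w$ in place of $r$ and $L$. This rate has $\lceil q/n\rceil$ in place of $q$, so its function $Q$ is at most $2+Q/n$. The condition of the lemma holds because, by \eqref{e:nK},
\[
J\Big(\Big\lceil\frac rn\Big\rceil+4L_w+\frac{2L_wQ(L_w)}n\Big)\le5JL_w+\frac{2JD}n\le K .
\]
The same argument applies to $\{T_i<0\}$. Since $b(r)\le r/N'$, the event \eqref{e:rule} has probability at most $64\big(3Jr/N'+(w/N')^2\big)$. The window $w$ is inspected at most $N/w$ times, and $\sum_wr/w\le2$ and $\sum_ww\le N$. Hence $P(\tau_N\le N)\le64(6J+1)N/N'\le\alpha$.
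\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Put $\delta=\varepsilon\Delta/144$ and $n_*=n_p(\delta)$. Let $w$ be the least power of two with
\[
w\ge\max\big\{C_2D(N'),\ 16C_1n_*\log(e+N'/n_*)\big\}.
\]
Then $2w\le d$, so $w$ is a window. By \eqref{e:nK}, its block length satisfies $n\ge w/(16C_1\log(N'/w))\ge n_*$. Let $t$ be the least multiple of $w$ with $t\ge\nu+w$. Then $t$ is an inspection time and $t\le\nu+d$. All the blocks $A_i,A_i'$ precede the change and all the blocks $B_i,B_i'$ follow it. If \eqref{e:rule} fails, more than $K/4$ of the $T_i$ satisfy $T_i\fD\le0$. By Lemma \ref{l:vote} and Markov's inequality, this has probability at most $112\delta/\Delta\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
We may assume that $d\le N/16$. Given a binary sequence $Z$, draw the $X_i$ independently with laws $F_{Z_i}$. Then $\beta_X\le\beta_Z$, and the marginal is $F_x=(1-x)F_0+xF_1$ with $x=P(Z_i=1)$. Compare the pair $(F_x,F_{x'})$ with $(F_0,F_1)$. The quantity $\fD$ is multiplied by $(x-x')^2$, the norm $M$ does not increase, and $\sigma$ is at most $4|x-x'|$ times the original $M$. Since $|\fD|\le4M$, we get
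\begin{equation}\label{e:size}
\Delta_h(F_x,F_{x'})\ge c_h|x-x'|.
\end{equation}

In each step below, $P_\infty$ is a null law of this form. The alternative $P_\nu$ follows $P_\infty$ up to time $\nu$ and continues with an independent null sequence of the same form. It satisfies Assumption \ref{a:mix}. Let $E_\nu=\{\nu<\tau\le\nu+d\}$. If the change has size at least $\Delta$ and $m\le\nu\le N-d$, then
\begin{equation}\label{e:half}
P_\nu(E_\nu)\ge1-\varepsilon-\alpha\ge1/2 .
\end{equation}
The events $E_m,E_{m+d},\ldots$ are disjoint, and at least $N/(4d)$ of them have index at most $N-d$. As in Lai (1998), the level constraint then gives one such index with
\begin{equation}\label{e:rare}
P_\infty(E_\nu)\le d/N .
\end{equation}

\textit{Step 1: the term $n_\infty$.} Let $\delta=32\Delta/c_h\le1$. Take $\kappa$ and $V=V_\infty(\delta)=\sum_{0\le k<\kappa}b(k)$ as in \eqref{e:V} with $p=\infty$, and put $n=V/\delta^2$. Before the change use the run model with
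\[
g_j=\frac{b(j-1)-b(j)}{16}\quad(j<\kappa),\qquad g_\kappa=\frac{b(\kappa-1)}{16},\qquad g_j=0\quad(j>\kappa).
\]
After the change use the masses $g_j'=g_j(1-j\delta/V)$. These are nonnegative because $V\ge\kappa b(\kappa-1)\ge\kappa\delta$. Lemma \ref{l:runs} applies to both models. We have $\sum_jjg_j=V/16$, and so $\sum_j(g_j-g_j')=\delta/16$. Hence $P(Z_i=0)=\prod_j(1-g_j/j)^j$ increases by a factor of at least $1+\delta/16$, and thus by at least $\delta/32$. By \eqref{e:size} the change has size at least $\Delta$.

Take $\nu$ as in \eqref{e:rare}. Let $P'_\nu$ be the law under which runs starting up to time $\nu$ have masses $g$ and later runs have masses $g'$. It can be coupled with $P_\nu$ so that they differ only if, in one of the two, a run starting at or before $\nu$ covers $\nu+1$. This has probability at most $1/8$, so $P_\nu'(E_\nu)\ge3/8$. On the runs starting up to time $\nu+d$, the Kullback--Leibler divergence of $P'_\nu$ from $P_\infty$ is bounded through $\chi^2$ divergences by
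\[
2d\sum_j\frac{g_j}j\Big(\frac{j\delta}V\Big)^2=\frac d{8n}.
\]
The data processing inequality now gives $d/(8n)\ge\frac38\log(N/d)-\log2\ge\frac18\log(N/d)$. Thus $x=d/n$ satisfies $x\ge1$ and $N/n\le xe^x$. It follows that
\begin{equation}\label{e:step1}
d\ge\tfrac13\,n\log(e+N/n)\ge\tfrac13\log N.
\end{equation}

\textit{Step 2: the term $r(N)$.} Use the run model with the single mass $g_d=b(d)/16$, and take $Z\equiv1$ after the change. By \eqref{e:size} the change has size at least $15c_h/16$. Let $E'_\nu$ be the event that $E_\nu$ occurs, that $Z_\nu=0$, and that a run of length at least $d$ starts at $\nu+1$. These events are disjoint. Indeed, if $E'_\nu$ and $E'_{\nu'}$ occur with $\nu<\nu'$, then $\nu'<\tau\le\nu+d$, which forces $Z_{\nu'}=1$.

Let $\theta(d)$ be the probability that a run of length at least $d$ starts at a given site. Conditionally on such a run starting at $\nu+1$, the variables $(Z_i,X_i)$, $i\le\nu+d$, have the same law as under $P_\nu$. By \eqref{e:half} and Lemma \ref{l:runs},
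\begin{equation}\label{e:disjoint}
P_\infty(E'_\nu)\ge\theta(d)\big(\tfrac12-\tfrac1{16}\big)\ge\theta(d)/4 .
\end{equation}
Here $\theta(d)=b(d)/(16d)$, and there are at least $N/4$ admissible values of $\nu$. Summing over them gives $Nb(d)\le256\alpha d\le64d$. Hence $r(N)\le64d$.

\textit{Step 3: the term $LQ(L)$, where $L=L(N)\le\log N$.} If the limit in Assumption \ref{a:low}(ii) is below $2$, then $Q$ is bounded and \eqref{e:step1} suffices. If it exceeds $2$, summing over dyadic ranges gives $LQ(L)\lesssim L+q(L)$. Since $b(r(N))\le e^{-L}$, we have $q(L)\le r(N)$, and Steps 1 and 2 suffice.

Suppose that the limit is $2$. Then $LQ(L)\le(\log N)^{1+o(1)}$, so we may assume that $d\le\sqrt N$. Use the sequence of Lemma \ref{l:signed} before the change and $Z\equiv1$ after it. The change has size at least $c_h/4$. Take $\nu$ as in \eqref{e:rare}, and apply \eqref{e:longrun} to $f=P_\nu(E_\nu\mid Z_1,\ldots,Z_\nu)$. With \eqref{e:half} this gives
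\[
N^{-1/2}\ge P_\infty(E_\nu)\ge e^{-\Theta\varphi(d)}/16 .
\]
For large $N$ we conclude that $d\ge u\eta(u)$, where $u=\log N/(3\Theta)$. For fixed $C\geq1$ we have $\eta(Cu)\le\eta(u)+q(Cu)/(30u)\lesssim\eta(u)$. Also $Q(L)\le120\eta(L+1)$. Hence $d\gtrsim LQ(L)$.

Adding the three bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:minimax}]
We first show that, for fixed $C\ge1$ and large $N_2$,
\begin{equation}\label{e:Dreg}
D(N_1)\lesssim D(N_2)\qquad\text{whenever }N_1\le CN_2 .
\end{equation}
The function $r$ is nondecreasing and satisfies $r(jN)\le jr(N)$ for integers $j\geq1$. Hence $r(N_1)\lesssim r(N_2)$ and $L(N_1)\le L(N_2)+\log(2C)$. Moreover $r(N)=o(N)$, so $L(N_2)\to\infty$. The sum $Q(L(N_1))$ thus has boundedly many terms beyond those of $Q(L(N_2))$. As $q(L(N_1))\le r(N_1)$, each is at most $r(N_1)/L(N_2)^2$. This proves \eqref{e:Dreg}.

The function $x\mapsto x\log(e+N/x)$ is increasing, and it changes by a bounded factor when $x$ or $N$ does. Theorems \ref{t:null} and \ref{t:upper}, together with \eqref{e:Dreg} and the trivial bound $d^*\le N$, therefore give
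\[
d^*\lesssim\min\{N,\Psi_p(N,\varepsilon\Delta/144)\}.
\]
In cases (i) and (ii), $n_p(\varepsilon\Delta/144)\asymp n_p(\Delta)\lesssim n_\infty(32\Delta/c_h)$, so Theorem \ref{t:lower} gives the matching bound.

For large $N$ we have $\log N\le r(N)+L(N)\le D(N)\le r(N)(1+2L(N))=o(N)$. For fixed $\Delta$, both bounds therefore have order $D(N)$. If $Q$ is bounded, then $r(N)\le q(\log N)\lesssim\log N$, and $D(N)\asymp\log N$. If $Q$ is unbounded, then $D(N)/\log N\to\infty$, because either $r(N)\ge\sqrt N$ or $L(N)\ge\frac12\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:open}]
Choose $\alpha_j>0$ with $\sum_{j\geq0}\alpha_j\le\alpha$. For each $j$, run the scheme with horizon $2^{j+2}$ and level $\alpha_j$, and with $\max\{m,2^j\}$ in place of $m$. Let $\tau$ be the first alarm. By Theorem \ref{t:null}, $\tau$ has level $\alpha$. For $2^j\le\nu<2^{j+1}$, Theorem \ref{t:upper} gives the delay $4C_2\Psi_p(N_j',\varepsilon\Delta/144)$, where $N_j'=\lceil C_02^{j+2}/\alpha_j\rceil$, provided that this is at most $\nu$. Taking $\alpha_j=\alpha/((j+1)(j+2))$ and using \eqref{e:Dreg} proves (i).

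If the series in (ii) converges, then $\sum_j2^jd(2^j)^{-1-a}<\infty$ by Cauchy condensation. Take $\alpha_j$ proportional to the terms of this last series. Then $N_j'\asymp d(2^j)^{1+a}$. For fixed $\Delta$ the delay has order $D(N_j')\asymp d(2^j)\le d(\nu)$, which is $o(\nu)$.

Conversely, suppose that a rule exists, and absorb $C$ into $d(\nu)$. Use the run model with $g_j=(b(j)-b(j+1))/16$, for which
\[
\theta(d)\ge\frac12\sum_{j\ge d}\frac{g_j}j\ge\frac{b(d)-b(2d)}{64d}\gtrsim d^{-1-a}.
\]
Define $E_\nu'$ as in Step 2 of the proof of Theorem \ref{t:lower}, with $d(\nu)$ in place of $d$. These events are again disjoint, and \eqref{e:disjoint} holds for all large $\nu$, say $\nu\ge\nu_0$. Hence $\sum_{\nu\ge\nu_0}\theta(d(\nu))\le4\alpha$, and the series converges.
\end{proof}

\section*{References}
{\footnotesize\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bastian, P. and T. Kutta (2025). TWIN: Two window inspection for online change point detection. arXiv:2510.11348.

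Berbee, H. C. P. (1979). \textit{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam.

Bhattacharyya, S. and A. Ramdas (2026). Optimal distribution-free sequential change detection with conformal martingales. arXiv:2609.27179.

Boniece, B. C., L. Horv\'ath and L. Trapani (2025). Sequential monitoring for distributional changepoints using degenerate \textit{U}-statistics. arXiv:2510.22368.

Boniece, B. C., L. Horv\'ath and L. Trapani (2026). Online detection of distributional changes for time series in metric spaces. arXiv:2608.26422.

Bryc, W. and A. Dembo (1996). Large deviations and strong mixing. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 32, 549--569.

Chen, H., A. Gupta, Y. Sun and N. Shroff (2023). Model-free change point detection for mixing processes. arXiv:2312.09197.

Chu, C.-S. J., M. Stinchcombe and H. White (1996). Monitoring structural change. \textit{Econometrica} 64, 1045--1065.

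Dobrushin, R. L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. \textit{Amer. Math. Soc. Transl. Ser. 2} 177, 59--81.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} 58, 13--30.

Kalinke, F. and S. Gavioli-Akilagun (2025). Optimal online change detection via random Fourier features. arXiv:2505.17789.

Kutta, T. and N. D\"ornemann (2025). Monitoring time series with short detection delay. \textit{Electron. J. Statist.} 19.

Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \textit{IEEE Trans. Inform. Theory} 44, 2917--2929.

Lerasle, M., Z. Szab\'o, T. Mathieu and G. Lecu\'e (2019). MONK: Outlier-robust mean embedding estimation by median-of-means. \textit{Proceedings of the 36th International Conference on Machine Learning}.

Lovas, A. and M. Tukora (2026). Robust nonparametric methods for $\alpha$-mixing sequences via median-of-means. arXiv:2610.15974.

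Merlev\`ede, F., M. Peligrad and E. Rio (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \textit{High Dimensional Probability V}, 273--292. IMS.

Shekhar, S., I. Kim and A. Ramdas (2022). A permutation-free kernel two-sample test. \textit{Advances in Neural Information Processing Systems} 35.

Tang, E. Y. N., Y. Chen, M. Li and Y. Yu (2026). Online change point detection under heavy-tailedness and contamination. arXiv:2606.09737.

Viennet, G. (1997). Inequalities for absolutely regular sequences: application to density estimation. \textit{Probab. Theory Related Fields} 107, 467--492.

Yu, Y., O. H. Madrid Padilla, D. Wang and A. Rinaldo (2023). A note on online change point detection. \textit{Sequential Anal.} 42. arXiv:2006.03283.
\par}

\end{document}
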